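\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\bA}{\mathbb{A}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\rmin}{R_{\min}}
\newcommand{\rmax}{R_{\max}}
\newcommand{\pmin}{\pi_{\min}}
\newcommand{\pmax}{\pi_{\max}}

\title{A Short Convergence Proof of Gradient EM\\ for Multi-component Gaussian Mixtures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Yan, Yin and Sarkar that gradient EM converges linearly on a separated Gaussian mixture when each center is initialized within almost half the minimum separation. The population proof consists of one algebraic identity, one pointwise comparison of Gaussian densities, and the Cauchy--Schwarz inequality. It gives a larger contraction radius, which depends on neither the dimension nor the maximum separation. We recover the rate printed in their theorem whenever the dimension or the number of components is at most $16$. In all other cases the printed rate is false, and we prove it with the best possible exponent. The finite sample theorem follows from a covering argument.
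\end{abstract}

\section{Introduction}

The Expectation-Maximization (EM) algorithm \cite{dlr} is the standard method for fitting a Gaussian mixture model (GMM). It alternately computes posterior weights for the hidden labels and maximizes the resulting weighted log-likelihood. Gradient EM \cite{lange,bwy} replaces the maximization by one ascent step.

For two balanced components, local linear convergence is proved in \cite{bwy} and global convergence in \cite{dtz,xhm}. With three or more components there are bad local maxima \cite{jin}, so the initialization matters. Yan, Yin and Sarkar \cite{yys} treat $M$ components with arbitrary known weights in $\bR^d$. They show that, under a separation of order $\sqrt{\min\{d,M\}}$ up to logarithms, gradient EM contracts on balls whose radius is nearly half the minimum separation.

Zhao, Li and Sun \cite{zls} carry this analysis over to EM and simplify its finite sample part. Kwon and Caramanis \cite{kc} reduce the separation to order $\sqrt{\log M}$ for comparable weights, on smaller balls, and Bing, Kong and Li \cite{bkl} allow an unknown covariance. The closest work, and the simplest earlier proof we know of that reaches nearly half the separation, is that of Segol and Nadler \cite{sn}.

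The proofs in \cite{yys,zls,sn} share one plan. They differentiate the posterior weights along the segment from the true parameter to the iterate. This produces two families of weighted second moment matrices, whose operator norms are bounded after reducing to a subspace of dimension $O(M)$. These bounds need further estimates, obtained by truncation and radial integration in \cite{yys,zls} and from one-dimensional integrals in \cite{sn}.

In this paper we hold the weights fixed and move the Gaussian densities. The error of a step then splits exactly into terms of a single type, each involving two components. In every term, weight times density is bounded \emph{pointwise} by a small multiple of another Gaussian density. The population proof therefore needs no derivative of the weights, no matrix estimate, no dimension reduction and no splitting into events.

The ingredients have precedents. Varying the data distribution instead of the iterate is the sensitivity method of Daskalakis, Tzamos and Zampetakis \cite{dtz} for two symmetric components. They also bound a weight by an exponential and complete the square. Taking a fractional power of a likelihood ratio goes back to Chernoff \cite{chernoff}. Comparing two components along the line through their current centers is the key step of \cite{sn}. What we add is the pairwise identity for general $M$, and a choice of power that gives the sharp exponent along the whole path of densities. The passage from gradient stability to convergence is that of \cite{bwy}, and our finite sample argument follows the approach of \cite{zls}.

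Section~\ref{sec:setup} fixes notation and Section~\ref{sec:main} states the results. Sections~\ref{sec:pop} and~\ref{sec:sample} lay out the population and sample arguments. Complete proofs are in the appendices; the population theorem needs only Appendix~\ref{app:core}.

\section{Problem Setup and Notations}
\label{sec:setup}

Let $\phi_m$ be the density of $N(m,I_d)$. The observation $X$ has density $p=\sum_{k=1}^M\pi_k\phi_{\mu_k^*}$, where $M\ge2$ and the weights $\pi_k>0$ are known. For $\mu=(\mu_1,\dots,\mu_M)\in\bR^{Md}$ put
\[
w_i(x;\mu)=\frac{\pi_i\phi_{\mu_i}(x)}{\sum_k\pi_k\phi_{\mu_k}(x)},
\qquad
g_i(\mu)=\bE\big[w_i(X;\mu)(X-\mu_i)\big].
\]
Thus $g(\mu)=\nabla Q(\mu|\mu)$ for the usual EM surrogate $Q$. Population gradient EM, with the step size of \cite{yys}, is the iteration\footnote{Numbered references to \cite{yys} are to the arXiv version. Equation (2) there carries an extra factor $\pi_i$, which is absent from $\nabla Q$ and from the proofs in that paper.}
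\[
\mu^{t+1}=G(\mu^t),\qquad G(\mu)=\mu+s\,g(\mu),\qquad s=\frac{2}{\pmax+\pmin}.
\]
Replacing the expectation by the average over $n$ independent copies of $X$ defines $\hat g$, $G_n$ and the sample iterates $\hat\mu^{t+1}=G_n(\hat\mu^t)$.

\subsection{Notations}
Let $\rmin$ and $\rmax$ be the extreme values of $R_{ij}=\|\mu_i^*-\mu_j^*\|$ over $i\ne j$, and $\pmin$ and $\pmax$ the extreme weights. Set $\kappa=\pmax/\pmin$ and $d_0=\min\{d,M\}$. The norm $\|\cdot\|$ is Euclidean, and $\|\mu\|_\infty=\max_i\|\mu_i\|$. For a radius $a\ge0$, the contraction region and its margin are
\[
\bA=\{\mu:\|\mu-\mu^*\|_\infty\le a\},\qquad \Delta=\frac{\rmin}{2}-a .
\]
Throughout, $\xi\sim N(0,I_d)$.

\section{Main Results}
\label{sec:main}

\subsection{Local contraction for population gradient EM}

\begin{theorem}[Population convergence]
\label{th:main}
Suppose that $\Delta\ge2$ and
\[
\gamma:=4M\pmax\rmin^2\,e^{-\Delta^2/2}<\pmin .
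\]
If $\mu^0\in\bA$, then all iterates lie in $\bA$ and
\begin{equation}
\label{eq:rate}
\|\mu^t-\mu^*\|\le\zeta^t\|\mu^0-\mu^*\|,
\qquad
\zeta=\frac{\pmax-\pmin+2\gamma}{\pmax+\pmin}<1 .
\end{equation}
The same bound holds in the norm $\|\cdot\|_\infty$.
\end{theorem}

The condition on $\gamma$ says that $a<\rmin/2-\sqrt{2\log(4M\kappa\rmin^2)}$. To compare with \cite{yys}, put
\[
N=\max\Big\{\frac{M^2\kappa}{\pmin},\,\rmax,\,d_0\Big\},
\qquad
K=M^2(2\kappa+4)(2\rmax+d_0)^2 .
\]
Theorem~1 of \cite{yys} assumes $a\le\rmin/2-O(\sqrt{d_0\log N})$ and asserts \eqref{eq:rate} with $\gamma$ replaced by $K\exp(-\Delta^2\sqrt{d_0}/8)$.

\begin{corollary}[The theorem of Yan, Yin and Sarkar]
\label{cor:yys}
If $a\le\rmin/2-7\sqrt{d_0\log N}$ and $\mu^0\in\bA$, then \eqref{eq:rate} holds with $\gamma$ replaced by
\[
\gamma'=K\exp\big(-\Delta^2\min\{\sqrt{d_0},4\}/8\big)<\pmin .
\]
\end{corollary}

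For $d_0\le16$ this is the printed statement, with an explicit constant in the radius. For $d_0\ge17$ the only difference is the cap at $4$, and the cap is necessary.

\begin{proposition}[Sharpness of the exponent]
\label{prop:sharp}
Fix $M,d\ge2$, $a>0$ and $\beta>4$. Take equal weights and centers equally spaced on a line. For all large enough $\rmin$, there is a $\mu^0\in\bA$ for which \eqref{eq:rate} fails at $t=1$ when $\gamma$ is replaced by $K\exp(-\beta\Delta^2/8)$.
\end{proposition}

\begin{remark}
These mixtures satisfy the hypotheses of \cite[Theorem~1]{yys} for large $\rmin$, whatever the implied constants. Taking $\beta=\sqrt{d_0}$ shows that the printed rate is false whenever $d_0\ge17$. The cause is a slip at the end of the proofs of Lemmas~12 and~13 there. Substituting $r=\Delta/4$ in $\exp(-r\sqrt{d_0}/2)$ gives $\exp(-\Delta\sqrt{d_0}/8)$, with no square, which is how \cite{zls} quotes those lemmas. Corollary~\ref{cor:yys} implies this unsquared version for every $d_0$, because $\Delta\ge\sqrt{d_0}$.
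\end{remark}

\subsection{Finite sample bound for gradient EM}

\begin{theorem}[Sample-based convergence]
\label{th:sample}
Assume the conditions of Theorem~\ref{th:main}. Let $B=1+2\rmax$ and
\[
\epsilon_n=CsB\sqrt{\frac{Md\log(nB)}{n}},
\]
where $C\ge1$ is a suitable universal constant. If $\epsilon_n\le(1-\zeta)a$, then with probability at least $1-n^{-d}$, for all $\hat\mu^0\in\bA$ and all $t$,
\[
\|\hat\mu^t-\mu^*\|_\infty\le\zeta^t\|\hat\mu^0-\mu^*\|_\infty+\frac{\epsilon_n}{1-\zeta}.
\]
\end{theorem}

\begin{remark}
Since $s\le2M$, we have $\epsilon_n=O\big(M^{3/2}(1+\rmax)^{3/2}\sqrt{d\log n/n}\big)$. Up to a constant, this is at most the error term in \cite[Theorem~2]{yys}, and at most the improved one in Appendix~D there. Increasing $\epsilon_n$ or $\zeta<1$ only weakens Theorem~\ref{th:sample}. So their finite sample theorem follows, with the contraction factor of Corollary~\ref{cor:yys}.
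\end{remark}

\section{Local Convergence of Population Gradient EM}
\label{sec:pop}

Fix $\mu$ and write
\[
w_i=w_i(\cdot\,;\mu),\qquad \delta_i=\mu_i-\mu_i^*,\qquad
D_k=\pi_k(\phi_{\mu_k^*}-\phi_{\mu_k}).
\]
If the labels were observed, the $i$th block of the gradient would be $-\pi_i\delta_i$. We must control the remainder $r_i=g_i(\mu)+\pi_i\delta_i$, which has the following exact form.

\begin{lemma}[Pairwise identity]
\label{lem:identity}
For every $i$,
\[
r_i=\sum_{k\ne i}\int (x-\mu_i)\,(w_iD_k-w_kD_i)\,dx .
\]
\end{lemma}

Every term multiplies the weight of one component by the change in density of a different one. A single estimate covers them all.

\begin{lemma}[Bound for one pair]
\label{lem:pair}
Let $j\ne k$ and $R=R_{jk}$. Suppose that $\|\delta_j\|,\|\delta_k\|\le a$ and $b:=R/2-a\ge1$. Then for $i\in\{j,k\}$,
\[
\Big\|\int (x-\mu_i)\,w_jD_k\,dx\Big\|\le2\pmax R^2e^{-b^2/2}\,\|\delta_k\| .
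\]
\end{lemma}

The reason is geometric. Every point $m$ between $\mu_k^*$ and $\mu_k$ lies at distance at least $b$ from the hyperplane bisecting $\mu_j$ and $\mu_k$, on the side of $\mu_k$. This makes $\pi_kw_j\phi_m$ at most $\pmax e^{-b^2/2}$ times a Gaussian density.

Summing over pairs gives $\|r\|\le\gamma\|\delta\|$, which is the gradient stability condition of \cite{bwy,yys}. It gives the same inequality in $\|\cdot\|_\infty$, which keeps the iterates in $\bA$. The proofs are in Appendix~\ref{app:core}.

\section{Sample-based Convergence}
\label{sec:sample}

Since $G$ contracts towards $\mu^*$ in $\|\cdot\|_\infty$, Theorem~\ref{th:sample} only requires a uniform bound on the sampling error in that norm.

\begin{lemma}[Uniform deviation]
\label{lem:unif}
Let $\Delta\ge2$ and $n\ge Md$. With probability at least $1-n^{-d}$,
\[
\sup_{\mu\in\bA}\|\hat g(\mu)-g(\mu)\|_\infty\le CB\sqrt{\frac{Md\log(nB)}{n}} .
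\]
\end{lemma}

Appendix~\ref{app:sample} proves this by applying Hoeffding's inequality on a net. As in \cite{zls}, the vector contraction principle and the extended McDiarmid inequality used in \cite{yys} are not needed.

\section{Concluding Remarks}

With the posterior weights held fixed, local convergence of gradient EM reduces to a comparison of two Gaussian densities. This shortens the proof, removes $d$ and $\rmax$ from the population result, and identifies the correct exponent. We have not optimized the statistical error; sharper bounds in related settings are in \cite{kc,sn,bkl}.

\appendix

\section{Accompanying Facts}

The following two standard facts (see \cite[Section~5.2]{vershynin}) are used only in Appendix~\ref{app:sample}.

\begin{itemize}
\item[(F1)] A ball or sphere of radius $\rho$ in $\bR^d$ contains an $\eta$-net of at most $(1+2\rho/\eta)^d$ points. If $U$ is a $\frac12$-net of the unit sphere, then $\|z\|\le2\max_{u\in U}\ip{u,z}$ for all $z$.
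\item[(F2)] If $(\bE|Y|^q)^{1/q}\le L\sqrt q$ for all $q\ge1$, then the average $\bar Y$ of $n$ independent copies of $Y$ satisfies $P(|\bar Y-\bE Y|>y)\le\exp(1-cny^2/L^2)$ for all $y>0$, where $c>0$ is universal.
\end{itemize}

\section{Proofs for population gradient EM}

\subsection{Proof of Theorem~\ref{th:main}}
\label{app:core}

\begin{proof}[Proof of Lemma~\ref{lem:identity}]
By definition, $w_i\sum_k\pi_k\phi_{\mu_k}=\pi_i\phi_{\mu_i}$ and $\sum_kw_k=1$. Hence
\[
w_i\,p-\pi_i\phi_{\mu_i^*}=w_i\sum_kD_k-D_i=\sum_{k\ne i}(w_iD_k-w_kD_i).
\]
Multiply by $x-\mu_i$ and integrate. The left side gives $g_i(\mu)+\pi_i\delta_i$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:pair}]
Let $\ell=\|\mu_j-\mu_k\|\ge2b$ and $v=(\mu_j-\mu_k)/\ell$. The function
\[
h(x)=\frac{\|x-\mu_k\|^2-\|x-\mu_j\|^2}{2\ell}
\]
is affine with gradient $v$, and $w_j\le\pi_j\phi_{\mu_j}/(\pi_k\phi_{\mu_k})=(\pi_j/\pi_k)e^{\ell h}$. For $m$ on the segment from $\mu_k^*$ to $\mu_k$, the triangle inequality gives $\|m-\mu_j\|+\|m-\mu_k\|\ge\ell$ and
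\[
\|m-\mu_j\|-\|m-\mu_k\|\ge R-a-\|m-\mu_k^*\|-\|m-\mu_k\|=R-a-\|\delta_k\|\ge2b .
\]
Multiplying the two inequalities shows that $h(m)\le-b$. Put $\theta=b/\ell\in(0,1)$. Since $w_j\le1$,
\[
\pi_kw_j(x)\le\pi_kw_j(x)^\theta\le\pi_k^{1-\theta}\pi_j^\theta\,e^{bh(x)}\le\pmax\,e^{b\ip{v,x-m}-b^2}.
\]
Multiplying by $\phi_m$ and completing the square, we obtain
\begin{equation}
\label{eq:pointwise}
\pi_k\,w_j\,\phi_m\le\pmax\,e^{-b^2/2}\,\phi_{m+bv}\qquad\text{on }\bR^d.
\end{equation}

Now let $m_\tau=\mu_k^*+\tau\delta_k$. By the fundamental theorem of calculus,
\begin{equation}
\label{eq:ftc}
D_k(x)=-\pi_k\int_0^1\ip{x-m_\tau,\delta_k}\,\phi_{m_\tau}(x)\,d\tau .
\end{equation}
So for every unit vector $u$, \eqref{eq:pointwise} gives
\[
\Big|\int\ip{x-\mu_i,u}\,w_jD_k\,dx\Big|
\le\pmax e^{-b^2/2}\int_0^1\bE\big|\ip{\xi+bv+m_\tau-\mu_i,u}\,\ip{\xi+bv,\delta_k}\big|\,d\tau .
\]
For fixed vectors $y,z$, the $L^2$ norm of $\ip{\xi+y,z}$ is at most $(1+\|y\|)\|z\|$. Here
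\[
1+b+\|m_\tau-\mu_i\|\le2b+R+2a=2R,\qquad 1+b\le2b\le R .
\]
By Cauchy--Schwarz, the expectation is at most $2R^2\|\delta_k\|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Let $\mu\in\bA$. With $b=R/2-a$, the logarithmic derivative of $R^2e^{-b^2/2}$ in $R$ is $2/R-b/2$, which is negative when $b\ge2$. So the constant in Lemma~\ref{lem:pair} is largest at $R=\rmin$, where it equals $\gamma/(2M)$. By Lemma~\ref{lem:identity},
\begin{equation}
\label{eq:gs}
\|r_i\|\le\frac{\gamma}{2M}\sum_{k\ne i}\big(\|\delta_k\|+\|\delta_i\|\big)
\le\frac\gamma2\Big(\|\delta_i\|+\frac1M\sum_k\|\delta_k\|\Big).
\end{equation}
The average $\frac1M\sum_k\|\delta_k\|$ is at most $\|\delta\|_\infty$ and at most $\|\delta\|/\sqrt M$. Hence $\|r\|_\infty\le\gamma\|\delta\|_\infty$ and $\|r\|\le\gamma\|\delta\|$. Finally,
\begin{equation}
\label{eq:step}
G(\mu)_i-\mu_i^*=(1-s\pi_i)\delta_i+sr_i,
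\qquad
|1-s\pi_i|\le\frac{\pmax-\pmin}{\pmax+\pmin}=\zeta-s\gamma .
\end{equation}
Thus one step multiplies the distance to $\mu^*$ by at most $\zeta<1$, in both norms. In particular $G(\bA)\subset\bA$, and the theorem follows by induction.
\end{proof}

\subsection{Proof of Corollary~\ref{cor:yys}}

\begin{proof}
We have $N\ge M^3\ge8$, so $\Delta\ge2$. Since $4M\pmax\rmin^2\le K$, we have $\gamma\le\gamma'$. Also $K/\pmin\le6N(3N)^2<N^5$ and $\Delta^2/8\ge5\log N$, so $\gamma'<\pmin$. Apply Theorem~\ref{th:main} and note that $\zeta$ increases with $\gamma$.
\end{proof}

\begin{remark}
The same proof covers the larger region of \cite{sn}, in which $\|\delta_i\|\le\lambda R_i$ with $R_i=\min_{k\ne i}R_{ik}$ and $\lambda<\frac12$. Assume the conditions of Theorem~\ref{th:main} for $a=\lambda\rmin$; they hold once $\rmin\ge C(\lambda)\sqrt{\log(M\kappa)}$. Apply Lemma~\ref{lem:pair} to each pair with radius $\lambda R_{ik}$. Its constant is $f(R_{ik})$, where $f(R)=2\pmax R^2e^{-(1/2-\lambda)^2R^2/2}$. Because $\Delta\ge2$, both $f(R)$ and $Rf(R)$ decrease for $R\ge\rmin$. So \eqref{eq:gs} still holds, and also $\|r_i\|\le\sum_{k\ne i}2\lambda R_{ik}f(R_{ik})\le\gamma\lambda R_i$. By \eqref{eq:step}, the region is invariant and \eqref{eq:rate} holds on it.
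\end{remark}

\section{Proofs for sample-based gradient EM}
\label{app:sample}

\begin{proof}[Proof of Lemma~\ref{lem:unif}]
Write $X=\mu_Z^*+\xi$, where $Z$ is the label, and let $F_i(\mu)=w_i(X;\mu)(X-\mu_i)$. On $\bA$ we have $\|\mu_Z^*-\mu_j\|\le B$ for all $j$. So $|\ip{u,F_i(\mu)}|\le|\ip{u,\xi}|+B$ for unit $u$, and (F2) applies to $\ip{u,F_i(\mu)}$ with $L=2B$.

By (F1), $\bA$ has a $\frac1{nB}$-net in $\|\cdot\|_\infty$ with at most $(1+nB^2)^{Md}$ points, and the unit sphere has a $\frac12$-net with at most $5^d$ points. Take a union bound over both nets and over $i$. With probability at least $1-n^{-2d}$, every $\mu$ in the first net satisfies
\[
\|\hat g(\mu)-g(\mu)\|_\infty\le C'B\sqrt{Md\log(nB)/n},
\]
where $C'$ is universal.

To pass from the net to $\bA$, note that $\nabla_{\mu_j}w_i=w_i(\mathbf 1_{i=j}-w_j)(X-\mu_j)$ and $\sum_jw_i|\mathbf 1_{i=j}-w_j|=2w_i(1-w_i)\le\frac12$. So $F_i$ is Lipschitz on the convex set $\bA$, for $\|\cdot\|_\infty$, with constant
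\[
1+\tfrac12(\|\xi\|+B)^2\le1+B^2+\|\xi\|^2 .
\]
We have $\bE\|\xi\|^2=d$ and $\bE e^{\|\xi\|^2/4}=2^{d/2}$. By Markov's inequality, the sample average of $\|\xi\|^2$ exceeds $6d$ with probability at most $2^{nd/2}e^{-3nd/2}\le e^{-nd}\le n^{-2d}$. Outside this event, moving $\mu$ to its nearest net point changes $\hat g-g$ by at most
\[
\frac{2+2B^2+7d}{nB}\le\frac{11Bd}{n}\le11B\sqrt{\frac dn}.
\]
The total failure probability is at most $2n^{-2d}\le n^{-d}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:sample}]
Since $Cs\ge1$ and $B\ge\max\{a,9\}$, the condition $\epsilon_n\le(1-\zeta)a$ forces $n\ge Md$. On the event of Lemma~\ref{lem:unif}, Theorem~\ref{th:main} gives, for every $\mu\in\bA$,
\[
\|G_n(\mu)-\mu^*\|_\infty\le\zeta\|\mu-\mu^*\|_\infty+\epsilon_n\le a .
\]
So the iterates stay in $\bA$. Iterate the first inequality and sum the geometric series.
\end{proof}

\section{Sharpness of the exponent}

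\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
The iteration commutes with rigid motions, so take $\mu_k^*=kRe_1$ with $R=\rmin\ge1$. Here $\pi_k=1/M$ and $s=M$. Let $\delta_1=\eta e_2$ with $0<\eta\le a$, and let $\delta_k=0$ for $k\ne1$. Only $D_1$ is nonzero, so Lemma~\ref{lem:identity} gives
\[
G(\mu)_2-\mu_2^*=M\int(x-\mu_2^*)\,w_2D_1\,dx .
\]
By \eqref{eq:ftc} and dominated convergence,
\[
\lim_{\eta\to0}\frac{\ip{G(\mu)_2-\mu_2^*,e_2}}{\eta}
=-\bE\big[\xi_2^2\,w_2(\mu_1^*+\xi;\mu^*)\big]
=-\bE\,w_2(\mu_1^*+\xi;\mu^*).
\]
The last step holds because this weight depends only on the first coordinate $\xi_1$. When $R/2\le\xi_1\le R/2+1$, no center is closer to $\mu_1^*+\xi$ than $\mu_2^*$, so the weight is at least $1/M$. Therefore
\[
\liminf_{\eta\to0}\frac{\|G(\mu)-\mu^*\|}{\|\mu-\mu^*\|}
\ge\frac{e^{-(R/2+1)^2/2}}{M\sqrt{2\pi}}=e^{-R^2/8-O(R)} .
\]
The proposed contraction factor is $MKe^{-\beta\Delta^2/8}=e^{-\beta R^2/32+O(R)}$. Since $\beta>4$, this is smaller for all large $R$.
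\end{proof}

\begin{thebibliography}{99}

\bibitem{bwy} S.~Balakrishnan, M.~J. Wainwright and B.~Yu. Statistical guarantees for the EM algorithm: From population to sample-based analysis. \emph{Annals of Statistics}, 45, 2017. arXiv:1408.2156.

\bibitem{bkl} X.~Bing, D.~Kong and B.~Li. Convergence and optimality of the EM algorithm under multi-component Gaussian mixture models. arXiv:2509.08237, 2025.

\bibitem{chernoff} H.~Chernoff. A measure of asymptotic efficiency for tests of a hypothesis based on the sum of observations. \emph{Annals of Mathematical Statistics}, 23, 1952.

\bibitem{dtz} C.~Daskalakis, C.~Tzamos and M.~Zampetakis. Ten steps of EM suffice for mixtures of two Gaussians. \emph{COLT}, 2017. arXiv:1609.00368.

\bibitem{dlr} A.~P. Dempster, N.~M. Laird and D.~B. Rubin. Maximum likelihood from incomplete data via the EM algorithm. \emph{Journal of the Royal Statistical Society B}, 39, 1977.

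\bibitem{jin} C.~Jin, Y.~Zhang, S.~Balakrishnan, M.~J. Wainwright and M.~I. Jordan. Local maxima in the likelihood of Gaussian mixture models: Structural results and algorithmic consequences. \emph{NIPS}, 2016.

\bibitem{kc} J.~Kwon and C.~Caramanis. The EM algorithm gives sample-optimality for learning mixtures of well-separated Gaussians. \emph{COLT}, 2020. arXiv:2002.00329.

\bibitem{lange} K.~Lange. A gradient algorithm locally equivalent to the EM algorithm. \emph{Journal of the Royal Statistical Society B}, 57, 1995.

\bibitem{sn} N.~Segol and B.~Nadler. Improved convergence guarantees for learning Gaussian mixture models by EM and gradient EM. \emph{Electronic Journal of Statistics}, 15, 2021. arXiv:2101.00575.

\bibitem{vershynin} R.~Vershynin. Introduction to the non-asymptotic analysis of random matrices. In \emph{Compressed Sensing}, Cambridge University Press, 2012. arXiv:1011.3027.

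\bibitem{xhm} J.~Xu, D.~Hsu and A.~Maleki. Global analysis of Expectation Maximization for mixtures of two Gaussians. \emph{NIPS}, 2016. arXiv:1608.07630.

\bibitem{yys} B.~Yan, M.~Yin and P.~Sarkar. Convergence analysis of gradient EM for multi-component Gaussian mixture. arXiv:1705.08530, 2017. Conference version: Convergence of gradient EM on multi-component mixture of Gaussians, \emph{NIPS}, 2017.

\bibitem{zls} R.~Zhao, Y.~Li and Y.~Sun. Statistical convergence of the EM algorithm on Gaussian mixture models. \emph{Electronic Journal of Statistics}, 14, 2020. arXiv:1810.04090.

\end{thebibliography}

\end{document}
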